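\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand*{\A}{\mathbb{A}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the decidability of the two-sorted theory of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, when quantifiers over scalars are allowed, the theory of all right modules
over a countable ring is undecidable unless the ring is right artinian. We also characterize
decidability for commutative rings of any cardinality and for finite dimensional algebras
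over algebraically closed fields. Over the algebraic integers this theory is
$\Pi^1_1$-complete.
\end{abstract}

\maketitle

\section{Introduction}

The ring $\A$ of algebraic integers has a decidable theory, by van den Dries \cite{Dri}. So
does the class of all $\A$-modules, by L'Innocente, Toffalori and Puninski \cite{LTP} (see
also \cite{L-P}). The paper \cite{LTP} ends by asking whether both results hold at once, in
the two-sorted language with variables for scalars and for module elements. We will show that
they do not, and that the obstruction is present in almost every ring. Write $T_2(R)$ for the
two-sorted theory of all right $R$-modules. Our main result is that \emph{if $R$ is any
countable associative ring which is not right artinian, then $T_2(R)$ is hereditarily
undecidable} (Theorem~\ref{main}).

In two classical situations we obtain necessary and sufficient conditions, with no restriction
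on cardinality. If $R$ is commutative, then $T_2(R)$ is decidable exactly when $R$ is the
product of a finite ring with a decidable theory of modules and an artinian principal ideal
ring with a decidable theory (Theorem~\ref{comm}). This excludes the $p$-adic integers,
all infinite Boolean rings, and the rings of entire and of real analytic functions. If $R$ is
a finite dimensional algebra over an algebraically closed field, then $T_2(R)$ is decidable
exactly when $R$ has finite representation type (Theorem~\ref{alg}). For $\A$ itself the
theory is $\Pi^1_1$-complete, hence not even arithmetical (Theorem~\ref{integers}).

The usual language of modules behaves quite differently. Many Pr\"ufer domains have a
decidable theory of modules, and Gregory \cite{Gre} has characterized them. For finite
dimensional algebras Prest's conjecture puts the border between tame and wild type (see
\cite{Gre-tub}). The two-sorted language is studied by Jensen and Lenzing \cite{J-L}, and
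van den Dries and Holly \cite{D-H} gave an elimination procedure for torsion-free modules
over B\'ezout domains when all scalar variables are free.

The proof of the main theorem hides several subgroups of a free abelian group in a single
module, by adjoining limits of independent generic series. This device goes back to Corner
\cite{Cor}. The closest work is that of Laskowski and Ulrich \cite{L-U1,L-U2}, who use it to
prove Borel completeness for modules over countable non-perfect rings; artinian principal
ideal rings are also the exceptions in their dichotomy for commutative rings. They recover the
subgroups by realizing and omitting types, whereas we need first order formulas. We will see
that one auxiliary pair of elements makes the limit relation definable, and we will compute
its domain exactly. The final passage from subgroups to the word problem follows Baur
\cite{Baur}. Uncountable rings may already contain the sums of all these series, so for them
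we use different arguments, which interpret finite graphs.

\section{The two-sorted language}\label{S-lang}

Rings are associative with $1$, and modules are unital right modules unless stated otherwise.
We use \cite{Lam} for ring theory and \cite{Pre} for purity.

An $R$-module $M$ is regarded as a structure $(R,M)$ with the ring operations on the first
sort, the group operations on the second, and the action $M\times R\to M$. Thus $x\in Mc$ is a
formula in the variables $x$ and $c$. The theory $T_2(R)$ consists of the sentences true in
$(R,M)$ for every $M$; it contains the theory $\Th(R)$ of the ring. Definitions and
interpretations may use parameters from both sorts.

A theory is \emph{hereditarily undecidable} if none of its recursive subsets contains all
logically valid sentences. When $T_2(R)$ has this property, decidability cannot be restored by
adding constants for scalars or by enlarging the class of structures. We will use two standard
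tests.

For the first, fix a finitely presented monoid $G$, with generators $g_1,\dots,g_t$, whose
word problem is unsolvable. Such a monoid exists by the Markov--Post theorem. Let $W$ be the
free abelian group with basis $G$. Then $G$ acts on $W$ by left multiplication, and acts
faithfully on $W\otimes_\Z B$ for every nonzero abelian group $B$.

\begin{lemma}\label{word}
Suppose that some $(R,M)$ interprets a set $X$ and maps $f_1,\dots,f_t\colon X\to X$ such that
$g_s\mapsto f_s$ is a faithful action of $G$. Then $T_2(R)$ is hereditarily undecidable.
\end{lemma}
\begin{proof}
Given words $u,v$, write down the following sentence: for all values of the parameters, if our
formulas interpret a set with $t$ maps satisfying the defining relations of $G$, then these
maps satisfy $u=v$. If $u=v$ in $G$, this sentence is logically valid. Otherwise it fails in
$(R,M)$.
\end{proof}

A class of structures is \emph{uniformly interpretable over $R$} if one list of formulas
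interprets each of them in a suitable $(R,M)$ with suitable parameters. By a \emph{sum
structure} we mean a nonempty finite set $\Gamma$ of positive integers with the ternary
relation $\alpha+\beta=\gamma$.

\begin{lemma}\label{graph}
If all finite graphs, or all sum structures, are uniformly interpretable over $R$, then
$T_2(R)$ is hereditarily undecidable.
\end{lemma}
\begin{proof}
The theory of finite graphs is hereditarily undecidable, and this property is transferred by
uniform interpretations with parameters (see \cite{ELTT}). Given a graph on $\{1,\dots,n\}$,
let $\Gamma$ consist of the numbers $3^i$ for its vertices and $3^i+3^j$ for its edges.
Calculating in base $3$ we see that the $3^i$ are exactly the elements which are not sums of
two elements of $\Gamma$. Two of them are adjacent if and only if their sum lies in $\Gamma$.
\end{proof}

Let $J$ denote the Jacobson radical of $R$. Recall that $R$ is \emph{right perfect} if $R/J$
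is semisimple and each sequence $x_1,x_2,\dots$ in $J$ satisfies $x_n\cdots x_1=0$ for some
$n$.

\begin{fact}[Bass, see {\cite[\S 23]{Lam}}]\label{bass}
A ring is right perfect if and only if it has the descending chain condition on principal left
ideals. Over such a ring $MJ\neq M$ for every nonzero module $M$.
\end{fact}

\begin{lemma}\label{perfect}
If $R$ is right perfect but not right artinian, then $T_2(R)$ is hereditarily undecidable.
\end{lemma}
\begin{proof}
Suppose that the right module $J/J^2$ is generated by the images of $x_1,\dots,x_p$. By
Fact~\ref{bass} we have $J=\sum x_iR$, so $J^n$ is generated as a right ideal by the products
of length $n$ of the $x_i$. By K\"onig's lemma all these products vanish for large $n$. Then
$R$ has finite length as a right module, a contradiction.

Thus the semisimple module $J/J^2$ has infinite length. There are only finitely many simple
modules, so for one of them, say $S$, and some right ideal $I$ we have
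$I/J^2\cong W\otimes_\Z S$. Let $f_s$ be the endomorphism of $I/J^2$ given by $g_s$. Then
$H_s=\{(r,r')\in I\times I\mid f_s(r+J^2)=r'+J^2\}$ is a submodule of $R^2$. Put
$$
M=R/I\oplus R/J^2\oplus\bigoplus_{s=1}^t R^2/H_s\,.
$$
The sets $I$, $J^2$ and $H_s$ are definable in $(R,M)$, as the sets of linear relations on the
standard generators of these summands. Now apply Lemma~\ref{word}.
\end{proof}

Our positive results rest on the following lemma.

\begin{lemma}\label{finite}
Suppose that every $R$-module is a direct sum of copies of finitely presented modules
$N_1,\dots,N_p$, each of finite length over its endomorphism ring. Then $T_2(R)$ is decidable
if and only if $\Th(R)$ is.
\end{lemma}
\begin{proof}
Only sufficiency requires a proof. Let $d$ bound these lengths. Given an element of
$N_i^{(\kappa)}$, choose at most $d$ of its coordinates which generate the others over the
endomorphism ring of $N_i$. Elementary automorphisms make the other coordinates zero. So,
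after a change of decomposition, the element lies in the sum of $\min(d,\kappa)$ of the copies.

It follows that $\bigoplus_i N_i^{(\kappa_i)}$ and $\bigoplus_i N_i^{\min(\kappa_i,qd)}$
satisfy the same two-sorted sentences of quantifier depth $q$. Namely, in the
Ehrenfeucht--Fra\"\i ss\'e game answer each scalar by itself, and maintain an isomorphism
between direct summands containing the module elements played so far. A move uses at most $d$
further copies of each $N_i$. With $j$ moves to go, the numbers of unused copies on the two
sides are either equal or both at least $jd$.

Hence from a sentence we can compute an $n$ such that the sentence belongs to $T_2(R)$ if and
only if it holds in the cokernels of all $n\times n$ matrices over $R$. This last condition
translates effectively into a sentence about the ring $R$.
\end{proof}

The hypothesis of this lemma holds for semisimple rings. By classical theorems it also holds
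for commutative artinian principal ideal rings (K\"othe) and for finite dimensional algebras
of finite representation type (Auslander, Ringel--Tachikawa).

\section{Countable rings}\label{S-count}

Until Theorem~\ref{main}, let $R$ be a countable ring which is not right perfect. By
Fact~\ref{bass} there are $a_n,b_n\in R$ such that
$$
a_0=1,\qquad a_{n+1}=b_na_n,\qquad Ra_0\supsetneq Ra_1\supsetneq Ra_2\supsetneq\dots
$$
Let $K$ consist of those $r\in R$ for which $ra_m\in\bigcap_n Ra_n$ for all sufficiently large
$m$. This is a left ideal and $1\notin K$. It measures the information lost in our coding, as
the ideal $L^R$ does in \cite{L-U2}. For a module $B$ let $BK$ be the subgroup generated by all
$br$ with $b\in B$, $r\in K$, so that $B/BK=B\otimes_R R/K$.

For a sequence $\eps\in\{0,1\}^\N$ put $s_n(\eps)=\sum_{m<n}\eps(m)a_m$ and
$$
\lambda_\eps(B)=\{(x,y)\in B^2\mid y-xs_n(\eps)\in Ba_n \text{ for all } n\}\,.
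$$
Informally, $y$ is a sum of the series $\sum\eps(m)xa_m$. Let $\delta_\eps(B)$ be the
projection of $\lambda_\eps(B)$ to the first coordinate. Both are subgroups, are preserved by
homomorphisms, and are calculated coordinatewise in direct sums. If $B'$ is pure in $B$, then
$\lambda_\eps(B')=\lambda_\eps(B)\cap (B')^2$ and $B'K=B'\cap BK$. Furthermore
$$
BK\subseteq\delta_\eps(B)\,. \leqno(1)
$$
Indeed, let $x=br$, where $ra_m\in\bigcap_nRa_n$ for $m\geq m_0$, and take $y=xs_{m_0}(\eps)$.
Up to sign, $y-xs_n(\eps)$ is a sum of terms $xa_m$ with $m\geq n$ or $m\geq m_0$, and each of
them lies in $Ba_n$.

Put $q=t+3$ and let $\bar\eps=(\eps_1,\dots,\eps_q)$ be a tuple of sequences. We abbreviate
$\lambda_{\eps_i}$ and $\delta_{\eps_i}$ to $\lambda_i$ and $\delta_i$. Let $F_n$ be the free
module with basis $e,z_{1,n},\dots,z_{q,n}$, and let $N=N(\bar\eps)$ be the direct limit of
the $F_n$ under the maps
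$$
e\mapsto e,\qquad z_{i,n}\mapsto z_{i,n+1}b_n+\eps_i(n)e\,.
$$
We keep the same names for the images of these elements. By induction the image of $z_{i,0}$
in $F_n$ is
$$
z_{i,n}a_n+es_n(\eps_i)\,, \leqno(2)
$$
hence $(e,z_{i,0})\in\lambda_i(N)$.

Let $N_i$ be the submodule generated by $e$ and all the $z_{i,n}$, and let $N^i$ be the
submodule generated by $e$ and all the $z_{j,n}$ with $j\neq i$. Each of $eR\cong R$, $N_i$
and $N^i$ is a direct limit of direct summands of the $F_n$, hence is pure in $N$.

\begin{lemma}\label{generic}
One can choose $\bar\eps$ so that the following holds for every $i$ and every
$(x,y)\in\lambda_i(N)$.

1) There is $(x',y')\in\lambda_i(N_i)$ such that $x-x'\in NK$.

2) If $x,y\in N^i$, then $x\in NK$.
\end{lemma}
\begin{proof}
The modules $F_n$ do not depend on $\bar\eps$. For $i\leq q$, $p\in\N$ and $x,y\in F_p$, let
$C(i,x,y)$ be the set of those $\bar\eps$ for which the image of $(x,y)$ belongs to
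$\lambda_{\eps_i}(N(\bar\eps))$. If the image of $y-xs_n(\eps_i)$ is divisible by $a_n$, this
is witnessed at a finite stage of the direct system, which involves finitely many digits of
$\bar\eps$. Thus $C(i,x,y)$ is a $G_\delta$ subset of the Cantor space $(\{0,1\}^\N)^q$, and
so differs from an open set by a meagre set.

Since $R$ is countable, there are countably many such meagre sets. By Baire's theorem choose
$\bar\eps$ which avoids all of them, and still does so after any change of finitely many
digits. Then we have:

\smallskip
$(*)$ \emph{If $\bar\eps\in C(i,x,y)$, then for all sufficiently large $l$ and every $j$, the
tuple obtained by changing the digit $\eps_j(l)$ also lies in $C(i,x,y)$.}
\smallskip

Let $(x,y)\in\lambda_i(N)$ and choose representatives in some $F_p$. For $l\geq p$ write their
images in $F_l$ as
$$
er_0+\sum_j z_{j,l}r_j \qquad\text{and}\qquad er'_0+\sum_j z_{j,l}r'_j\,.
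$$
Changing $\eps_j(l)$ alters only the map $F_l\to F_{l+1}$. Using the stages from $l+1$ on, we
may therefore identify the new limit with $N$. Under this identification our representatives
define the pair
$$
(x,y)\pm(er_j,er'_j)\,. \leqno(3)
$$

First suppose that $x=er$ and $y=er'$, with the obvious representatives, and apply $(*)$ with
$j=i$. The pair is unchanged, while $s_n(\eps_i)$ changes by $\pm a_l$ for $n>l$. Subtracting,
we get $era_l\in Na_n$ for all $n>l$. By purity $ra_l\in\bigcap_nRa_n$. This holds for all
large $l$, so
$$
(er,er')\in\lambda_i(N)\quad\text{implies}\quad r\in K\,. \leqno(4)
$$

In the general case fix a large $l$ and apply $(*)$ with each $j\neq i$. Now $\eps_i$ is
unchanged, so (3) yields $(er_j,er'_j)\in\lambda_i(N)$. Hence $r_j\in K$ by (4), and
$(r_j,r'_j)\in\lambda_i(R)$ by purity. The homomorphism $R\to N$, $1\mapsto z_{j,l}$, shows
that $(z_{j,l}r_j,z_{j,l}r'_j)\in\lambda_i(N)$, and the first entry of this pair lies in $NK$.
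Subtracting these pairs from $(x,y)$ for all $j\neq i$, we are left with
$$
(x',y')=(er_0+z_{i,l}r_i,\ er'_0+z_{i,l}r'_i)\in\lambda_i(N)\,.
$$
Since $N_i$ is pure, this proves 1). If $x,y\in N^i$, we may choose the representatives so that
$r_i=r'_i=0$. Then $r_0\in K$ by (4), which proves 2).
\end{proof}

Fix such an $\bar\eps$. Put $Q=N/NK$ and $Q_i=\delta_i(N)/NK$. The image of $e$ belongs to
every $Q_i$, and it is nonzero because $eR\cap NK=eK$ and $1\notin K$. Thus
$Q_0=Q_1\cap\dots\cap Q_q$ is nonzero.

For the rest of this section tensor products are taken over $\Z$. In $V=W\oplus W$ consider
the subgroups
$$
V_1=W\oplus 0,\quad V_2=0\oplus W,\quad V_3=\{(w,w)\},\quad V_{3+s}=\{(w,g_sw)\}\,,
$$
where $w$ runs over $W$ and $1\leq s\leq t$. Each $V_i$ has a basis which extends to a basis of
$V$. Let $M$ be the submodule of $V\otimes N$ generated by $V\otimes e$ and all
$V_i\otimes z_{i,n}$. It is the direct limit of the direct summands
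$(V\otimes eR)\oplus\bigoplus_i(V_i\otimes z_{i,n}R)$ of $V\otimes F_n$, hence it is pure in
$V\otimes N$. In particular $M/MK$ is a subgroup of $V\otimes Q$. By (1) we may form
$D_i=\delta_i(M)/MK$.

\begin{lemma}\label{domain}
$D_i=V_i\otimes Q_i$ for each $i=1,\dots,q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{generic}, each element of $Q_i$ is represented by some $x'$ with
$(x',y')\in\lambda_i(N_i)$. For $v\in V_i$ the map $u\mapsto v\otimes u$ is a homomorphism
$N_i\to M$, so $v\otimes x'\in\delta_i(M)$. This gives $V_i\otimes Q_i\subseteq D_i$.

Conversely, let $(x,y)\in\lambda_i(M)$. Extend a basis of $V_i$ to a basis of $V$, and write
$x=\sum_v v\otimes x_v$ and $y=\sum_v v\otimes y_v$ in this basis. Then
$(x_v,y_v)\in\lambda_i(N)$ for every $v$. If $v\notin V_i$, the generators in
$V_i\otimes z_{i,n}$ have zero $v$-coordinate, hence $x_v,y_v\in N^i$. By
Lemma~\ref{generic} we obtain $x_v\in NK$ for these $v$. Therefore the class of $x$ lies in
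$V_i\otimes Q_i$.
\end{proof}

The relation $\lambda_i$ was given by infinitely many conditions. This is where quantifiers
over scalars come in.

\begin{lemma}\label{define}
Each $\lambda_i(M)$, and hence each $\delta_i(M)$, is definable in $(R,M)$.
\end{lemma}
\begin{proof}
Choose $v\in V_i$ which belongs to a basis of $V$, and put $x^\circ=v\otimes e$,
$y^\circ=v\otimes z_{i,0}$. We claim that $\lambda_i(M)$ is defined by
$$
\forall\, r,c\ \bigl(y^\circ-x^\circ r\in Mc\ \to\ y-xr\in Mc\bigr)\,.
$$
If $(x,y)$ satisfies this formula, take $r=s_n(\eps_i)$ and $c=a_n$ to see, by (2), that
$(x,y)\in\lambda_i(M)$.

Conversely, let $(x,y)\in\lambda_i(M)$ and $y^\circ-x^\circ r\in Mc$. Taking the
$v$-coordinate, we get $z_{i,0}-er\in Nc$. This divisibility holds at some stage $F_n$, where
by (2) it means that $a_n\in Rc$ and $s_n(\eps_i)-r\in Rc$. Hence
$y-xr=(y-xs_n(\eps_i))+x(s_n(\eps_i)-r)\in Mc$.
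\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $R$ be a countable ring which is not right artinian. Then the two-sorted theory $T_2(R)$
of all right $R$-modules is hereditarily undecidable.
\end{theorem}
\begin{proof}
By Lemma~\ref{perfect} we may assume that $R$ is not right perfect, and take $M$ as above.
Lemma~\ref{domain} gives $D_1\cap D_2=0$, that is, $MK=\delta_1(M)\cap\delta_2(M)$. So, by
Lemma~\ref{define}, the structure $(R,M)$ interprets the group $M/MK$ together with all the
$D_i$. Put
$$
X=D_1\cap\bigcap_{i=3}^q\,(D_2+D_i)\,.
$$
Identify $V\otimes Q$ with $(W\otimes Q)^2$. A pair $(u,0)$ belongs to $D_2+D_3$ if and only
if $u\in W\otimes(Q_2\cap Q_3)$. It belongs to $D_2+D_{3+s}$ if and only if
$u\in W\otimes Q_{3+s}$ and $g_su\in W\otimes Q_2$. Since $W\otimes Q_2$ is stable under $G$,
we conclude that $X=(W\otimes Q_0)\oplus 0$.

For $x=(u,0)$ and $x'=(u',0)$ in $X$, the condition
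$$
\exists\, y\in D_2\ \bigl(x+y\in D_{3+s}\ \wedge\ x'+y\in D_3\bigr)
$$
holds if and only if $u'=g_su$. Thus we have interpreted the action of the generators of $G$
on $W\otimes Q_0$. The action is faithful because $Q_0\neq 0$, and Lemma~\ref{word} applies.
\end{proof}

A semiprime right artinian ring is semisimple. With Lemma~\ref{finite} this settles the problem
for a class which includes all countable domains, simple rings and von Neumann regular rings.

\begin{cor}
Let $R$ be a countable semiprime ring. Then $T_2(R)$ is decidable if and only if $R$ is
semisimple and $\Th(R)$ is decidable.
\end{cor}

\section{Commutative rings}\label{S-comm}

In this section $R$ is commutative, of arbitrary cardinality. We write $M[I]$ for the submodule
of $M$ annihilated by an ideal $I$.

Let $P$ be a maximal ideal and let $E$ be the injective envelope of $S=R/P$. Every nonzero
submodule of $E$ contains $S$. Also $E$ is a cogenerator over $R_P$, so the annihilator of
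$E[I]$ in $R_P$ is $IR_P$.

\begin{lemma}\label{powers}
If $PR_P$ is not nilpotent, then $T_2(R)$ is hereditarily undecidable.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a sum structure and $n=2\max\Gamma$. Choose a finitely generated ideal
$I\subseteq P$ with $I^nR_P\neq 0$. By Nakayama's lemma the ideals $I^\gamma R_P$,
$1\leq\gamma\leq n$, are distinct, so the modules $E_\gamma=E[I^\gamma]$ strictly increase.
Put $E_\infty=E$ and $M=E_\infty\oplus\bigoplus_{\gamma\in\Gamma}E_\gamma$.

The condition that $yR$ is simple is first order. It says that $y\neq 0$ and all components of
$y$ lie in $S$. For such $y$ let $\gamma(y)$ be the least index of a nonzero component. For
$c\in R$ the submodules $E_\gamma c$ increase with $\gamma$, and each is zero or contains $S$.
Hence
$$
I(y):=\{c\in R\mid y\notin Mc\}\quad\text{is the annihilator of } E_{\gamma(y)}\,. \leqno(5)
$$
Discard those $y$ with $MI(y)=0$, that is, with $\gamma(y)=\infty$. For the others
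$I(y)R_P=I^{\gamma(y)}R_P$. Identifying $y$ and $y'$ when $I(y)=I(y')$, we get a copy of
$\Gamma$. Finally, $\gamma(y)+\gamma(y')=\gamma(y'')$ if and only if
$M[I(y)I(y')]=M[I(y'')]$. This is a first order condition, since an element is annihilated by
$I(y)I(y')$ as soon as it is annihilated by all single products. Apply Lemma~\ref{graph}.
\end{proof}

For rings such as Boolean rings all localizations are fields, and we must use the topology of
the spectrum instead. It need not contain nontrivial convergent sequences, so we provide a
substitute.

\begin{lemma}\label{top}
Let $Z$ be an infinite compact Hausdorff space and $n\geq 2$. There are a discrete subspace $D$
of $Z$ and $n$ pairwise disjoint subsets of $D$ whose closures have a common point.
\end{lemma}
\begin{proof}
Finitely many distinct ultrafilters contain pairwise disjoint sets. So it suffices to find $n$
ultrafilters on a discrete subspace which have the same limit in $Z$. Suppose this is
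impossible.

For a countably infinite discrete $C\subseteq Z$, let $w(C)<n$ be the largest number of free
ultrafilters on $C$ with a common limit. Choose $C$ with $w=w(C)$ minimal, and split it into
infinite sets $C_m$, $m\in\N$. By minimality each $C_m$ carries distinct free ultrafilters
$p_{m,1},\dots,p_{m,w}$ with a common limit $z_m$. For $u\in\beta\N$ and $j\leq w$, let
$p_{u,j}\in\beta C$ be the limit of the $p_{m,j}$ along $u$. These free ultrafilters are
pairwise distinct. Indeed, choose disjoint $C_{m,j}\subseteq C_m$ with $C_{m,j}\in p_{m,j}$;
then $\bigcup_{m\in B}C_{m,j}\in p_{u,j'}$ if and only if $B\in u$ and $j=j'$.

The limit of $p_{u,j}$ in $Z$ is $h(u)=\lim_u z_m$. If $h(u)=h(u')$ for some $u\neq u'$, we
would get $w(C)\geq 2w$. Thus the continuous map $h$ embeds $\beta\N$ into $Z$.

Take an almost disjoint family of $\mathfrak c=2^{\aleph_0}$ infinite subsets of $\N$ and a
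free ultrafilter on each of them. These form a discrete subspace of $\beta\N$. It carries
$2^{2^{\mathfrak c}}$ ultrafilters, while $\beta\N$ has only $2^{\mathfrak c}$ points. So
infinitely many of them have the same limit, a contradiction.
\end{proof}

\begin{lemma}\label{boole}
If $R$ has Krull dimension zero and infinitely many prime ideals, then $T_2(R)$ is hereditarily
undecidable.
\end{lemma}
\begin{proof}
The spectrum $Z$ of $R$ is compact Hausdorff, and its basic sets $U_r=\{P\mid r\notin P\}$ are
clopen. For closed $Y\subseteq Z$ let $I_Y$ be the intersection of the primes in $Y$. The
annihilator of $r+I_Y\in R/I_Y$ is $I_{Y\cap U_r}$.

Take a finite graph. Lemma~\ref{top} gives closed sets $Y_a$, indexed by its vertices $i$ and
edges $ij$, and a common point $P$ of these sets, with the following property. For each $a$,
every neighbourhood of $P$ contains a point other than $P$ which lies in $Y_a$ and in no other
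$Y_b$. Put
$$
M=R/P\oplus\bigoplus_i R/I_{Y_i}\oplus\bigoplus_{ij}R/I_{Y_i\cup Y_j\cup Y_{ij}}\,,
$$
and let $u$ generate the first summand. The annihilator of any $x\in M$ is $I_Y$ for a unique
closed $Y$. Call the germ of $Y$ at $P$ the germ of $x$. The germ of $x$ is contained in that
of $x'$ if and only if
$$
\exists\, c\ \bigl(uc\neq 0\ \wedge\ \forall\, r\ (x'r=0\to xcr=0)\bigr)\,,
$$
so the poset of germs of elements is interpretable.

Since the $U_r$ are clopen, this poset consists of the germs of $\emptyset$, of $\{P\}$, and of
the sets $\bigcup_{a\in B}Y_a$, where $B$ is a nonempty union of sets $\{i\}$ and
$\{i,j,ij\}$. Germs of the last kind are ordered as the sets $B$ are. The vertices therefore
correspond to the minimal germs strictly above the germ of $u$. Two distinct vertices are
adjacent if and only if two different germs lie above both of them and above no other vertex.
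Apply Lemma~\ref{graph}.
\end{proof}

\begin{theorem}\label{comm}
Let $R$ be a commutative ring. Then $T_2(R)$ is hereditarily undecidable unless
$R\cong F\times A$, where $F$ is finite and $A$ is an artinian principal ideal ring (either may
be zero). Moreover $T_2(R)$ is decidable if and only if there is such a decomposition in which
$\Th(A)$ and the ordinary theory of all $F$-modules are decidable.
\end{theorem}
\begin{proof}
Suppose that $T_2(R)$ is not hereditarily undecidable. By Lemma~\ref{powers}, $PR_P$ is
nilpotent for every maximal ideal $P$, so $R$ has dimension zero. By Lemma~\ref{boole} it is a
finite product of local rings with nilpotent radical. Thus $R$ is perfect, hence artinian by
Lemma~\ref{perfect}.

Suppose that for some maximal ideal $P$ the field $k=R/P$ is infinite and
$\dim_k P/P^2\geq 2$. Choose an ideal $I$ between $P^2$ and $P$ such that $P/I$ has a basis
$a,b$, and put $I_\mu=I+(a+\mu b)R$ for $\mu\in k$. Given a sum structure $\Gamma$, choose a
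nonzero $\pi\in k$ whose multiplicative order (possibly infinite) exceeds $2\max\Gamma$. Let
$M=\bigoplus_{\gamma\in\Gamma}R/I_{\pi^\gamma}$. Then $P=\{r\mid Mbr=0\}$, so $k$ is
interpretable. On $R/I_\mu$ the scalar $a+rb$ acts as $(r-\mu)b$. Hence the formula
$$
\exists\, x\ \bigl(x(a+rb)=0\ \wedge\ xb\neq 0\bigr)
$$
defines the subset $\{\pi^\gamma\mid\gamma\in\Gamma\}$ of $k$. With the graph of multiplication
this is a copy of $\Gamma$, which contradicts Lemma~\ref{graph}.

So each local factor of $R$ has a finite residue field, and is finite, or has a principal
maximal ideal, and is a principal ideal ring. This proves the first statement.

If $T_2(R)$ is decidable, let $F$ be the product of all finite local factors. Its identity is
definable without parameters, as the only idempotent generating an ideal with exactly $|F|$
elements. Relativizing, we see that $T_2(F)$ and $T_2(A)$ are decidable. Conversely, if
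$R=F\times A$, then each $(R,M)$ is a direct product $(F,M_1)\times(A,M_2)$. By \cite{F-V},
from a sentence $\sigma$ one can compute finitely many pairs $(\sigma_i,\tau_i)$ such that
$\sigma$ holds in a product exactly when, for each $i$, the first factor satisfies $\sigma_i$
or the second satisfies $\tau_i$. Thus $\sigma\in T_2(R)$ if and only if, for each $i$, either
$\sigma_i\in T_2(F)$ or $\tau_i\in T_2(A)$.

By Lemma~\ref{finite}, $T_2(A)$ is decidable if and only if $\Th(A)$ is. It remains to note
that $T_2(F)$ and the ordinary theory of $F$-modules reduce to each other. In one direction,
replace scalar quantifiers by finite conjunctions and disjunctions. In the other, quantify over
all enumerations of $F$ with the given addition and multiplication tables. This is harmless,
because twisting by an automorphism of $F$ permutes the $F$-modules.
\end{proof}

For the algebraic integers we can determine the exact complexity, using the following result.

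\begin{fact}[Halpern \cite{Hal}]\label{halpern}
The set of sentences true in $(\N,+,U)$ for every $U\subseteq\N$ is $\Pi^1_1$-complete.
\end{fact}

\begin{theorem}\label{integers}
The two-sorted theory of all modules over the ring $\A$ of algebraic integers is
$\Pi^1_1$-complete.
\end{theorem}
\begin{proof}
The ring $\A$ has a computable presentation, and by the L\"owenheim--Skolem theorem only
countable modules matter. Hence $T_2(\A)$ is $\Pi^1_1$.

Let $M$ be any module and let $y\A$ be a simple submodule. The annihilator $P$ of $y$ is a
maximal ideal, and $\A_P$ is a valuation domain whose valuation $v$ has value group $\Q$. Since
$v(a)\leq v(b)$ means that $bc\in a\A$ for some $c\notin P$, we can interpret
$(\Q_{\geq 0},+,<)$. Let $\Gamma$ be the definable set of the values $v(a)$, $a\neq 0$, for
which some nonzero $y'\in M[P]$ satisfies
$\forall\, c\ (y'\in Mc\leftrightarrow v(c)<v(a))$. Every nonempty $\Gamma\subseteq\Q_{>0}$
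occurs in this way. Namely, take $M=\bigoplus_{\gamma\in\Gamma}E[a_\gamma\A]$ with
$v(a_\gamma)=\gamma$ and argue as for (5).

For $\gamma>0$ define
$$
H=\{\alpha\geq 0\mid \alpha+\gamma\in\Gamma,\ \alpha+2\gamma\in\Gamma\},\qquad
U=\{\alpha\in H\mid\alpha+4\gamma\in\Gamma\}\,.
$$
Call $\gamma$ good if $H\cap[0,5\gamma)=\{0\}$ and
$\alpha\in H\leftrightarrow\alpha+5\gamma\in H$ for all $\alpha\geq 0$. This condition is first
order. As $\Q$ is archimedean, it forces $H=5\gamma\N$, so $(H,+)\cong(\N,+)$. Furthermore
every $U_0\subseteq\N$ is obtained as $U$ under this isomorphism: take $\gamma=1$ and
$$
\Gamma=\{5n+1,\ 5n+2\mid n\in\N\}\cup\{5n+4\mid n\in U_0\}\,.
$$
Therefore a sentence $\tau$ holds in all $(\N,+,U_0)$ if and only if $T_2(\A)$ contains the
sentence saying that $(H,+,U)$ satisfies $\tau$ for all $y$ with $y\A$ simple and all good
$\gamma$. The result follows from Fact~\ref{halpern}.
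\end{proof}

\section{Finite dimensional algebras}\label{S-alg}

Let $R$ be a finite dimensional algebra over an algebraically closed field $k$. We need the
following part of the second Brauer--Thrall theorem.

\begin{fact}[Bautista, Bongartz; see {\cite[Sect.~7.3]{Bon}}]\label{bt}
If $R$ has infinite representation type, then in some finite dimension there are infinitely
many pairwise non-isomorphic indecomposable $R$-modules.
\end{fact}

\begin{theorem}\label{alg}
$T_2(R)$ is decidable if $R$ has finite representation type, and hereditarily undecidable
otherwise.
\end{theorem}
\begin{proof}
The ring $R$ is interpretable in $k$ with finitely many constants. By quantifier elimination
the theory of $k$ with these constants is decidable, hence so is $\Th(R)$. Thus
Lemma~\ref{finite} settles the case of finite type.

Otherwise, by Fact~\ref{bt}, there is a least $d$ with infinitely many isomorphism classes of
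modules of dimension $d$. Only finitely many of these are decomposable. By minimality there are
a simple module $S=sR$ and a module $R^p/\Omega$ such that infinitely many non-isomorphic
indecomposable modules of dimension $d$ are extensions of $R^p/\Omega$ by the submodule $S$.
Let $h_1,\dots,h_n$ be a $k$-basis of $\Hom_R(\Omega,S)$. Every such extension is isomorphic
to one of the modules
$$
N_w=(R^p\oplus S)\big/\bigl\{\bigl(\omega,-\textstyle\sum_i w_ih_i(\omega)\bigr)\mid
\omega\in\Omega\bigr\},\qquad w\in k^n\,.
$$
The centre of $R$ acts on $S$ by elements of $k$. So $k$ is interpretable in $R$, as the centre
modulo its intersection with the finitely generated right ideal annihilating $s$. Let the
$\omega_j$ generate $\Omega$ and write $h_i(\omega_j)=sr_{ij}$. If central elements $c_i$
represent the $w_i$, then $N_w$ is presented by the relations of $S$ and the relations
$\omega_j=s\sum_i c_ir_{ij}$. Hence $N_w$ is uniformly interpretable, and we can quantify over
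homomorphisms $f\colon N_w\to M$.

We claim that splitting of $f$ is a first order condition. If $f$ is a split monomorphism, then
$f\otimes L$ is injective for every left module $L$. Conversely, for $L=\Hom_k(N_w,k)$ the
$k$-dual of $f\otimes L$ is the map $\Hom_R(M,N_w)\to\Hom_R(N_w,N_w)$, whose surjectivity
splits $f$. So it suffices to test the left modules $L$ with $d$ generators and $d\dim_kR$
relations. We can quantify over their presentation matrices, and tensoring with $L$ amounts to
taking the cokernel of such a matrix. This proves the claim.

The set $Y$ of those $w$ for which $N_w$ is indecomposable is definable in the field $k$. So is
the relation $N_w\cong N_{w'}$, which has infinitely many classes on $Y$. By elimination of
imaginaries in $k$, these classes are the fibres of a definable map $Y\to k^m$. One of its
coordinates $\theta\colon Y\to k$ has infinite, hence cofinite, image.

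Given a sum structure $\Gamma$, choose a nonzero $\pi\in k$ of multiplicative order greater
than $2\max\Gamma$ such that, for each $\gamma\in\Gamma$, we have $\pi^\gamma=\theta(w_\gamma)$
for some $w_\gamma\in Y$. These requirements exclude only finitely many $\pi$. Put
$M=\bigoplus_{\gamma\in\Gamma}N_{w_\gamma}$. By the Krull--Schmidt theorem the definable set
$$
\{\theta(w)\mid w\in Y \text{ and } N_w \text{ is a direct summand of } M\}
$$
equals $\{\pi^\gamma\mid\gamma\in\Gamma\}$. With the graph of multiplication it is a copy of
$\Gamma$, and Lemma~\ref{graph} completes the proof.
\end{proof}

\section{Conclusions}

Some two-sorted decidability over $\A$ survives if the class of modules is restricted. A
finitely presented module is interpretable in the ring. Also, since $\A$ is a B\'ezout domain,
each element of a nonzero free module is a multiple of a member of some basis. So the game of
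Lemma~\ref{finite}, together with \cite{Dri}, shows that the two-sorted theory of all free
$\A$-modules is decidable.

Our results leave two gaps. First, we have removed the countability assumption from
Theorem~\ref{main} only for commutative and for right perfect rings.

\begin{ques}
Is every ring $R$ with decidable $T_2(R)$ right artinian?
\end{ques}

Second, we have not treated all right artinian rings. For finite rings the two languages give
the same decision problem, so nothing new can be expected there. Away from this case,
Theorems~\ref{comm} and \ref{alg} suggest the following.

\begin{ques}
Let $R$ be a left and right artinian ring all of whose simple modules are infinite. If $T_2(R)$
is decidable, must $R$ have finite representation type?
\end{ques}

\end{document}
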